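\documentclass[11pt, leqno]{amsart}
\usepackage{amsmath, amssymb, mathrsfs}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\Kbar}{\overline{\mathbb{K}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ascr}{\mathscr{A}}
\newcommand{\Dscr}{\mathscr{D}}
\newcommand{\Escr}{\mathscr{E}}
\newcommand{\Kscr}{\mathscr{K}}
\newcommand{\Lscr}{\mathscr{L}}
\newcommand{\Xscr}{\mathscr{X}}
\newcommand{\Yscr}{\mathscr{Y}}
\newcommand{\Zscr}{\mathscr{Z}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
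\newcommand{\val}{\operatorname{val}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\zero}{\operatorname{div}}

\begin{document}

\title[Lifting divisors on hyperelliptic graphs]{A short proof of the
Kawaguchi--Yamaki theorem on lifting divisors on hyperelliptic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kawaguchi and Yamaki determined which hyperelliptic vertex-weighted graphs are
reduction graphs of a curve to which every divisor lifts with the same rank.
We give a short proof of their theorem in its full generality. The curve is
constructed directly as a double cover, without deformation theory. The ranks
on the curve and on the graph are computed by one formal argument from the
Riemann--Roch formula.
\end{abstract}

\maketitle

\section{Introduction and statements of the main results}

\subsection{Introduction}
Divisors on graphs have a rank, introduced by Baker and Norine \cite{BN}, which
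obeys a Riemann--Roch formula (see \cite{GK, MZ} for metric graphs and
\cite{AC} for vertex-weighted graphs). When a curve degenerates, its divisors
specialize to the dual graph, and Baker \cite{B} proved that the rank can only
go up. Kawaguchi and Yamaki \cite{KY} asked for which graphs the curve can be
chosen so that every divisor has a lift of equal rank, and they settled the
hyperelliptic case. Our aim is to give a simpler proof of their result.

Throughout, $\KK$ is a complete discrete valuation field, $R$ is its valuation
ring and $\pi$ is a uniformizer. The residue field $k$ is algebraically closed
of characteristic different from $2$.

A \emph{vertex-weighted graph} $(G,\omega)$ consists of a finite connected
graph $G$, possibly with loops and multiple edges, and a function
$\omega\colon V(G)\to\ZZ_{\geq0}$. Giving length $1$ to every edge, we get a
metric graph $\Gamma$, whose set of rational points is written $\Gamma_\QQ$.
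Attaching $\omega(v)$ \emph{virtual loops} of length $1$ at each vertex $v$, we
get a metric graph $\Gamma^\omega\supseteq\Gamma$. The genus $g$ of
$(G,\omega)$ is the first Betti number of $\Gamma^\omega$, and the rank
$r_{(\Gamma,\omega)}(D)$ of $D\in\Div(\Gamma)$ is its rank on $\Gamma^\omega$.
One calls $(G,\omega)$ \emph{hyperelliptic} if $g\geq2$ and
$r_{(\Gamma,\omega)}(D)=1$ for some $D$ of degree $2$. A bridge of $G$ is of
\emph{positive type} if the vertex-weighted graphs on both of its sides have
positive genus. We write $b(v)$ for the number of such bridges at a vertex $v$.

By a \emph{realization} of $(G,\omega)$ we mean a regular integral scheme
$\Xscr$, projective and flat over $R$, whose generic fiber $X$ is a smooth
curve and whose special fiber $\Xscr_0$ is a reduced nodal curve with dual
graph $G$, the component $C_v$ having geometric genus $\omega(v)$. Then $X$ has
genus $g$, and there is a specialization map
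$\tau\colon X(\Kbar)\to\Gamma_\QQ$ (see \S\ref{subsec:sp}). The following two
conditions on $\Xscr$ come from \cite{KY}.
\begin{enumerate}
\item[(C)]
Every $D\in\Div(\Gamma_\QQ)$ equals $\tau_*(\widetilde D)$ for some
$\widetilde D\in\Div(X_{\Kbar})$ with
$r_X(\widetilde D)=r_{(\Gamma,\omega)}(D)$.
\item[(C')]
Every $D\in\Div(\Gamma_\QQ)$ is linearly equivalent to a divisor
$E=\sum n_i[v_i]$, with distinct $v_i\in\Gamma_\QQ$, for which one can choose
$P_i\in\tau^{-1}(v_i)$ so that $r_X(\sum n_iP_i)=r_{(\Gamma,\omega)}(E)$.
\end{enumerate}

\begin{Theorem}[{\cite[Theorem~1.2]{KY}}]
\label{thm:main}
For a hyperelliptic vertex-weighted graph $(G,\omega)$, the three statements
below are equivalent.
\begin{enumerate}
\item[(i)] $b(v)\leq2\omega(v)+2$ for all $v\in V(G)$.
\item[(ii)] Some realization of $(G,\omega)$ satisfies \textup{(C)}.
\item[(iii)] Some realization of $(G,\omega)$ satisfies \textup{(C')}.
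\end{enumerate}
\end{Theorem}

\subsection{Remarks}

\begin{Remark}
We quote two theorems on graphs: the Riemann--Roch formula \eqref{eqn:RR}, and
the existence of the hyperelliptic involution (Theorem~\ref{thm:Chan}), which
is also an input in \cite{KY}. Otherwise we use only the basic properties of
$\tau$ and textbook facts on curves and arithmetic surfaces \cite{Liu}.
Kawaguchi and Yamaki avoid the Riemann--Roch formula on graphs, which lets them
recover it for hyperelliptic graphs as an application
\cite[Remark~7.6]{KY}. Our proof cannot be used for that application.
\end{Remark}

\begin{Remark}
The proof in \cite{KY} has a geometric half and a combinatorial half. The
geometric half starts from Caporaso's description of the dual graphs of
hyperelliptic stable curves \cite[Theorem~4.8]{Ca}, and smooths such a curve by
equivariant deformation theory. Over an algebraically closed valued field,
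Amini, Baker, Brugall\'e and Rabinoff \cite[\S4]{ABBR} reach the same criterion
through their lifting theory for harmonic morphisms. The combinatorial half
computes ranks by means of reduced divisors, Dhar's algorithm and moderators.
Len \cite[Theorem~3.6]{Len} gives a concise version of that computation for
metrized complexes in degree at most $g$, again by enlarging reduced divisors.
None of these results is used below.
\end{Remark}

\subsection{Strategy of the proof and other results}
The proof passes through a condition that involves a single divisor.
\begin{enumerate}
\item[(H)]
There is $H\in\Div(X_{\Kbar})$ of degree $2$ with $r_X(H)\geq1$ and
$r_{(\Gamma,\omega)}(\tau_*(H))\geq1$.
\end{enumerate}

\begin{Theorem}[cf. {\cite[Theorem~1.12]{KY}}]
\label{thm:model}
Let $(G,\omega)$ be hyperelliptic.
\begin{enumerate}
\item If \textup{(i)} holds, then some realization of $(G,\omega)$ satisfies
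\textup{(H)}.
\item If $X_{\Kbar}$ is hyperelliptic for some realization of $(G,\omega)$,
then \textup{(i)} holds.
\end{enumerate}
\end{Theorem}

For (1), we view $G$ as a double cover of a tree, realize the tree by blowing
up $\PP^1_R$, and write down a branch divisor. Condition (i) guarantees that
the number of sections required on each component is non-negative. Double
covers with regular branch divisor are a classical tool (see \cite{Ho}). They
are used in \cite{Sr, DDMM2} to find a regular model of a given hyperelliptic
curve, and \cite{DDMM1} sets up the dictionary between hyperelliptic graphs,
trees and configurations of branch points. We run this procedure backwards.
Since we may choose the branch divisor to be regular from the start, there are
no singularities to resolve. Part (2) is a count of the fixed points of an
involution on $C_v$.

The second ingredient is a formula for ranks.

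\begin{Theorem}[cf. {\cite[Theorem~1.14 and Proposition~7.4]{KY}}]
\label{thm:rank}
Let $Z$ be a metric graph, or a connected smooth projective curve over an
algebraically closed field, of genus $g\geq2$. Let $h$ be a divisor on $Z$ of
degree $2$ with $r_Z(h)\geq1$. For a divisor $D$ with $|D|\neq\emptyset$, put
$p_h(D)=\max\{j\geq0\mid |D-jh|\neq\emptyset\}$. Then
\[
r_Z(D)=\max\{p_h(D),\ \deg(D)-g\}.
\]
\end{Theorem}

The formula is classical for curves and is due to Kawaguchi and Yamaki for
graphs. Our proof adds copies of $h$ to $D$ until it becomes non-special, and
makes no distinction between curves and graphs. To deduce (C') from (H), it is
then enough to lift a divisor without changing $p_h$.

Sect.~\ref{sec:prelim} fixes notation and contains two elementary lemmas.
Sect.~\ref{sec:graph} describes hyperelliptic graphs in terms of trees.
Theorems~\ref{thm:model}, \ref{thm:rank} and~\ref{thm:main} are proved in
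Sects.~\ref{sec:curve}, \ref{sec:rank} and~\ref{sec:proof}, respectively.

\section{Preliminaries}
\label{sec:prelim}
This section collects what we need about divisors and specialization. Nothing
in it is particular to hyperelliptic graphs.

\subsection{Divisors on a metric graph}
Metric graphs are compact and connected. A rational function $f$ on a metric
graph is continuous and piecewise linear with integer slopes, and the
coefficient of $\zero(f)$ at a point is the sum of the outgoing slopes there.
We write $\sim$ for linear equivalence and $|A|$ for the set of effective
divisors equivalent to $A$.

Let $Z$ be a graph or a curve as in Theorem~\ref{thm:rank}. In both cases
$r_Z(A)=-1$ if $|A|=\emptyset$, and for $j\geq0$ we have
\begin{equation}
\label{eqn:rank}
r_Z(A)\geq j\iff
|A-F|\neq\emptyset\ \text{ for all effective $F$ of degree $j$.}
\end{equation}
In both cases the canonical divisor $K_Z$ has degree $2g-2$, and the
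Riemann--Roch formula
\begin{equation}
\label{eqn:RR}
r_Z(A)-r_Z(K_Z-A)=\deg(A)+1-g
\end{equation}
holds for all divisors $A$ (see \cite{GK, MZ} for metric graphs).

Divisors that are equivalent on $\Gamma$ are equivalent on $\Gamma^\omega$,
since a rational function extends by constants to the virtual loops. In the
opposite direction we have the following lemma (cf. \cite{GK} and
\cite[\S3]{KY2}).

\begin{Lemma}
\label{lem:round}
If $A\in\Div(\Gamma_\QQ)$ and $r_{(\Gamma,\omega)}(A)\geq0$, then $A$ is
equivalent on $\Gamma$ to an effective divisor in $\Div(\Gamma_\QQ)$.
\end{Lemma}

\begin{proof}
Cut the edges of $G$ into segments of length $1/n$ so that $A$ is supported on
their endpoints. Take $f$ on $\Gamma^\omega$ with $A+\zero(f)\geq0$. Then $f$
is convex along each segment and along each virtual loop. In particular, its
slopes from a vertex into a virtual loop are non-positive. Its outgoing slope
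at $v$ along a segment $vw$ is an integer not exceeding $nf(w)-nf(v)$, and so
it is at most $\lfloor nf(w)\rfloor-\lfloor nf(v)\rfloor$. Let $f_1$ be the
rational function on $\Gamma$ that is linear on each segment and takes the
value $\lfloor nf(v)\rfloor/n$ at each endpoint $v$. Then $\zero(f_1)$ is
supported on the endpoints, where its coefficients are at least those of
$\zero(f)$. Hence $A+\zero(f_1)\geq0$.
\end{proof}

\subsection{The specialization map}
\label{subsec:sp}
Let $\Xscr$ be a realization of $(G,\omega)$, and let $\KK'/\KK$ be a finite
extension with ramification index $n$. The minimal resolution of the base
change of $\Xscr$ realizes the graph obtained by cutting each edge of $G$ into
$n$ segments. A point $P\in X(\KK')$ reduces to a smooth point of the new
special fiber, and $\tau(P)\in\Gamma_\QQ$ is the vertex of the component
containing that point. The map $\tau\colon X(\Kbar)\to\Gamma_\QQ$ is
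surjective, and $\tau_*$ preserves degrees, effectivity and linear equivalence
\cite[\S2]{B}.

The next lemma amounts to the known surjectivity of $\tau_*$ on principal
divisors (cf. \cite[Corollary~A.9]{B} and \cite{BR}). A standard moving
argument proves it directly.

\begin{Lemma}
\label{lem:move}
Let $\widetilde E\in\Div(X_{\Kbar})$ and $D\in\Div(\Gamma_\QQ)$. If
$D\sim\tau_*(\widetilde E)$, then $D=\tau_*(\widetilde D)$ for some
$\widetilde D\sim\widetilde E$. In particular, \textup{(C')} implies
\textup{(C)}.
\end{Lemma}

\begin{proof}
After extending $\KK$ and rescaling $\Gamma$, we may assume that
$\widetilde E$ is supported on $X(\KK)$ and $D$ on $V(G)$. Then
$D-\tau_*(\widetilde E)=\zero(f)$ with $f$ linear on the edges, and we may take
$f$ to have integer values on $V(G)$. If $\Escr$ is the closure of
$\widetilde E$, the line bundle
$\Lscr=\OO_{\Xscr}(\Escr+\sum_vf(v)C_v)$ has degree $D(v)$ on each $C_v$.

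Write $\Lscr=\Ascr_1\otimes\Ascr_2^{-1}$ with $\Ascr_i$ very ample over $R$. In
the embedding given by $\Ascr_i$, choose a hyperplane over the infinite field
$k$ that contains no node and no component of $\Xscr_0$, and lift it to $R$. It
cuts out a divisor $\Dscr_i$ that is finite and flat over $R$ and misses the
nodes. Counted with multiplicity, exactly $\deg(\Ascr_i|_{C_v})$ of the
$\Kbar$-points of $\Dscr_i$ reduce into $C_v$, and $\tau$ sends them all to
$v$. So we can take for $\widetilde D$ the generic fiber of $\Dscr_1-\Dscr_2$.
\end{proof}

\subsection{Weightless leaves}
\label{subsec:leaves}
A \emph{weightless leaf} is a vertex of valence $1$ and weight $0$. Suppose
that $G'$ arises from $G$ by deleting a weightless leaf and the edge joining it
to a vertex $v$. The two graphs have the same positive-type bridges. All points
of the deleted edge are equivalent to $v$, and the retraction
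$\Gamma\to\Gamma'$ preserves the weighted rank of every divisor. Blowing up a
point of $C_v$ other than a node turns a realization of $G'$ into one of $G$,
and the two specialization maps differ by the retraction. Conversely, the
component of a weightless leaf is a $(-1)$-curve, and contracting it gives a
realization of $G'$.

It is therefore enough to prove Theorem~\ref{thm:model} for graphs without
weightless leaves. In such a graph every bridge is of positive type, because a
side of genus $0$ would contain a weightless leaf. Moreover, a realization of
such a graph contains no $(-1)$-curve, because a smooth rational component
$C_v$ has self-intersection $-\val(v)$.

\section{Hyperelliptic graphs}
\label{sec:graph}
In this section we present a hyperelliptic graph as the double of a tree. This
is a reformulation of the following theorem of Chan, which extends a result of
Baker and Norine \cite{BN2}.

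\begin{Theorem}[{\cite[Theorem~1.3]{Chan}}]
\label{thm:Chan}
Let $\Lambda$ be a metric graph of genus at least $2$, with no point of valence
$1$, that carries a divisor of degree $2$ and rank $1$. Then $\Lambda$ has an
isometric involution $\iota$ such that the topological quotient
$\Lambda/\iota$ is a tree.
\end{Theorem}

(The quotient in \cite{Chan} collapses the edges that join a vertex to its
image. Letting $\iota$ reverse each of these edges gives the form stated here.)

\begin{Definition}
Let $T$ be a finite tree, $S\subseteq T$ a possibly empty subgraph, and
$m\colon V(T)\to\ZZ_{\geq0}$ a function. To form the graph $G(T,S,m)$, glue two
copies of $T$ along $S$, and join the two copies $t',t''$ of each vertex $t$ by
$m(t)$ further edges. If $t\in S$, these edges are loops and we write
$t=t'=t''$.
\end{Definition}

Every edge of $S$ is a bridge of $G(T,S,m)$, since it separates $T$.

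\begin{Lemma}
\label{lem:double}
Let $\iota$ be an automorphism of a graph $G$ with $\iota^2=\id$. Remove the
edges that $\iota$ reverses, and suppose that the quotient of the remaining
graph $G^\circ$ is a tree $T$. Then $G\cong G(T,S,m)$, where $S$ is the image
of the fixed subgraph of $G^\circ$ and $m(t)$ is the number of reversed edges
with ends above $t$.
\end{Lemma}

\begin{proof}
Starting from one vertex, lift $T$ edge by edge to a subtree $T'$ of $G^\circ$.
Then $T'\cup\iota(T')=G^\circ$, and $T'\cap\iota(T')$ is the fixed subgraph. A
reversed edge joins a vertex to its image under $\iota$.
\end{proof}

\begin{Proposition}
\label{prop:structure}
Let $(G,\omega)$ be hyperelliptic, without weightless leaves. Then $G$ is of
the form $G(T,S,m)$, where $\omega$ vanishes outside $S$ and
$r_{(\Gamma,\omega)}([t']+[t''])\geq1$ for all $t\in V(T)$.
\end{Proposition}

\begin{proof}
Theorem~\ref{thm:Chan} gives an involution $\iota$ of $\Gamma^\omega$. It
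preserves $V(G)$, which is the set of points at integer distance from the
non-empty set of points of valence at least $3$. It maps each virtual loop to
itself, since otherwise the loop would give a circle in $\Gamma^\omega/\iota$.
Thus $\iota$ fixes the vertices of positive weight and restricts to an
automorphism of $G$. The reversed edges give pendant segments of the tree
$\Gamma/\iota$, so Lemma~\ref{lem:double} applies.

Let $q\colon\Gamma^\omega\to\Gamma^\omega/\iota$ be the quotient map, and
double the length of the image of each pointwise fixed edge. For
$x\in\Gamma^\omega$, there is a rational function $f$ on this tree with
$\zero(f)=[q(x)]-[t]$. Then $\zero(f\circ q)=[x]+[\iota(x)]-[t']-[t'']$. As $x$
is arbitrary, $[t']+[t'']$ has rank at least $1$.
\end{proof}

\section{Hyperelliptic semi-stable curves}
\label{sec:curve}
This section proves Theorem~\ref{thm:model}. By \S\ref{subsec:leaves}, we may
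assume that $(G,\omega)$ has no weightless leaves.

\subsection{Construction of a double cover}

\begin{proof}[Proof of Theorem~\ref{thm:model}\,\textup{(1)}]
Write $G=G(T,S,m)$ as in Proposition~\ref{prop:structure}. For $t\in V(T)$, put
\[
n(t)=\begin{cases}
2\omega(t)+2-\val_S(t)&\text{if $t\in S$,}\\
0&\text{if $t\notin S$,}
\end{cases}
\]
where $\val_S$ is the valence in $S$. The edges of $S$ are bridges of $G$,
hence of positive type. So (i) gives $n(t)\geq0$.

\smallskip
\textbf{Step 1. The base.}
Insert a new vertex into each edge of $S$. Starting from $\PP^1_R$ and
repeatedly blowing up smooth points of the special fiber, we obtain a
realization $\Yscr$ of the resulting subdivision of $T$. Its special fiber
consists of projective lines $Y_t$ for $t\in V(T)$ and $M_e$ for $e\in E(S)$,
and $M_e^2=-2$.

Taking degrees on the components identifies $\Pic(\Yscr)$ with the free abelian
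group on the set of components. Indeed, this is true for $\PP^1_R$. A blow-up
adds to the Picard group one free generator, which has degree $-1$ on the
exceptional curve, while pulled-back bundles keep their degrees and have degree
$0$ on that curve.

\smallskip
\textbf{Step 2. The branch divisor.}
On each $Y_t$ choose $n(t)+m(t)$ distinct points other than nodes, and write
the completed local ring of $\Yscr$ at each of them as $R[[z]]$. Take the curve
$z=0$ through $n(t)$ of these points, and the curve $z^2=\pi$ through the other
$m(t)$. These curves are closed subschemes of $\Yscr$, isomorphic to $\Spec R$
and $\Spec R[\sqrt{\pi}]$. Let $B$ be the sum of all of them and of all the
$M_e$. It is a disjoint union of regular curves, and
\[
B\cdot M_e=-2,\qquad
B\cdot Y_t=\begin{cases}
2m(t)+2\omega(t)+2&\text{if $t\in S$,}\\
2m(t)&\text{if $t\notin S$.}
\end{cases}
\]
Since $G$ is connected, we have $S\neq\emptyset$ or $m\neq0$, and so $B\neq0$.

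All these degrees are even, so $\OO_{\Yscr}(B)$ is a square by Step~1. Hence
there is a double cover $\varphi\colon\Zscr\to\Yscr$ given locally by
$w^2=\beta$, where $\beta$ is an equation of $B$. It is \'etale outside $B$. At
a closed point of $B$ there are regular parameters of the form $(\beta,u)$, and
then $(w,u)$ are regular parameters at the point above it. Thus $\Zscr$ is
regular. It is integral because $B$ is reduced and non-zero, and its generic
fiber $X$ is smooth because $B_\KK$ is \'etale over $\KK$.

\smallskip
\textbf{Step 3. The special fiber.}
The restriction of $\beta$ to $Y_t$ has $m(t)$ double zeros. Each of them gives
a node of $\varphi^{-1}(Y_t)$ whose branches are exchanged by $w\mapsto-w$. If
$t\in S$, there are also $2\omega(t)+2$ simple zeros, so $\varphi^{-1}(Y_t)$ is
an integral curve of geometric genus $\omega(t)$ with $m(t)$ nodes. If
$t\notin S$, there are no other zeros, so $\varphi^{-1}(Y_t)$ consists of two
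projective lines crossing at $m(t)$ points.

An edge of $T$ outside $S$ corresponds to a node of $\Yscr_0$ outside $B$.
Above it lie two nodes, which are exchanged by $w\mapsto-w$.

For an edge $e=st$ of $S$, we have $\varphi^*M_e=2N_e$ with $N_e\cong\PP^1_k$.
From $4N_e^2=2M_e^2$ we get $N_e^2=-1$. Taking for $u$ an equation of $Y_s$ or
$Y_t$ in Step~2, we see that $N_e$ crosses each of $\varphi^{-1}(Y_s)$ and
$\varphi^{-1}(Y_t)$ once, transversally, and at different points. By
Castelnuovo's criterion \cite[\S9.3]{Liu}, we can contract the disjoint curves
$N_e$ to obtain a regular projective model $\Xscr$ of $X$. Each $N_e$ becomes a
node joining $\varphi^{-1}(Y_s)$ to $\varphi^{-1}(Y_t)$.

Thus $\Xscr_0$ is reduced and nodal. Lemma~\ref{lem:double}, applied to the
action of $w\mapsto-w$ on its dual graph, shows that this graph is $G(T,S,m)$.
So $\Xscr$ is a realization of $(G,\omega)$.

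Finally, let $H$ be the fiber of $X\to\PP^1_\KK$ over a $\KK$-point that
reduces to a point of some $Y_t$ outside $B$ and the nodes. Then $r_X(H)\geq1$
and $\tau_*(H)=[t']+[t'']$, so (H) holds by Proposition~\ref{prop:structure}.
\end{proof}

\begin{Example}
If $G$ consists of two vertices of weight $0$ joined by $g+1$ edges, then $T$
is a point, $S=\emptyset$ and $m=g+1$. The construction gives the curve
$y^2=\prod_{i=0}^{g}\bigl((x-a_i)^2-\pi\bigr)$, where the $a_i\in R$ are
distinct modulo $\pi$.
\end{Example}

\subsection{Counting the bridges}

\begin{proof}[Proof of Theorem~\ref{thm:model}\,\textup{(2)}]
The hyperelliptic involution $\iota$ of $X$ is the covering involution of the
canonical map, so it is defined over $\KK$. It acts as $-1$ on
$H^0(X,\Omega^1_X)$. Since $\Xscr$ has no $(-1)$-curve, it is the minimal
regular model, and $\iota$ extends to $\Xscr$ \cite[\S9.3]{Liu}. Let $\Kscr$ be
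the relative dualizing sheaf. The module $H^0(\Xscr,\Kscr)$ is a lattice in
$H^0(X,\Omega^1_X)$. Its reduction modulo $\pi$ injects into
$H^0(\Xscr_0,\Kscr|_{\Xscr_0})$, and both spaces have dimension $g$. Hence
$\iota$ acts as $-1$ on $H^0(\Xscr_0,\Kscr|_{\Xscr_0})$.

Let $e$ be a positive-type bridge, with sides $G_1$ and $G_2$. We claim that
$\iota$ fixes $e$ and both of its ends. If $\iota$ reverses $e$, then
$\iota(G_1)=G_2$. If $\iota(e)\neq e$, say $\iota(e)\subseteq G_2$, then
$\iota(G_1)$ is connected, meets $G_2$ and does not contain $e$. In either case
$\iota(G_1)\subseteq G_2$. The subcurve corresponding to $G_1$ has positive
arithmetic genus, so its dualizing sheaf has a non-zero section. Extend it by
zero to $\eta\in H^0(\Xscr_0,\Kscr|_{\Xscr_0})$. Then $\iota^*\eta$ is
supported on the subcurve corresponding to $G_2$, which contradicts
$\iota^*\eta=-\eta$.

Now let $b(v)>0$. By the claim, $\iota$ preserves $C_v$ and fixes at least
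$b(v)$ smooth points of $C_v$. It is not the identity on $C_v$. Indeed, $\pi$
is a uniformizer at the generic point of $C_v$. So a non-zero form in
$H^0(X,\Omega^1_X)$, multiplied by a suitable power of $\pi$, restricts to a
non-zero rational form on $C_v$, and $\iota$ changes the sign of this form. By
the Riemann--Hurwitz formula in characteristic $\neq2$, a non-trivial
involution of the normalization of $C_v$ has at most $2\omega(v)+2$ fixed
points. Therefore $b(v)\leq2\omega(v)+2$.
\end{proof}

\section{Rank of divisors on hyperelliptic curves and graphs}
\label{sec:rank}
The argument in this section uses only \eqref{eqn:rank} and \eqref{eqn:RR}. Its
first step, the identification of the canonical class, is well known; for
graphs see \cite{Fa}.

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Write $r=r_Z$. If $r(A)\geq0$, then $r(A+h)\geq r(A)+1$ by \eqref{eqn:rank}, as
one sees by splitting an effective divisor of degree $r(A)+1$ into one point
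and the rest. Hence
\begin{equation}
\label{eqn:super}
r(A+jh)\geq r(A)+j\qquad\text{if $r(A)\geq0$ and $j\geq0$.}
\end{equation}
In particular, $r(jh)\geq j$. For $j=g-1$, formula \eqref{eqn:RR} now gives
$|K_Z-(g-1)h|\neq\emptyset$. This divisor has degree $0$, so $K_Z\sim(g-1)h$.

Put $p=p_h(D)$, and write $D\sim ph+F$ with $F$ effective of degree $s$. We
claim that
\begin{equation}
\label{eqn:empty}
|jh-F|=\emptyset\qquad\text{for every integer $j<s$.}
\end{equation}
If not, then since $|h|\neq\emptyset$ there is an effective $A\sim(s-1)h-F$. It
has degree $s-2$, so $s\geq2$, and $r((s-2)h)\geq s-2$ gives
$|(s-2)h-A|\neq\emptyset$. But $(s-2)h-A\sim F-h\sim D-(p+1)h$, which
contradicts the maximality of $p$.

Let $c=\max\{0,\,g-p-s\}$. Then $K_Z-(D+ch)\sim(g-1-p-c)h-F$, and this divisor
has rank $-1$ by \eqref{eqn:empty}. By \eqref{eqn:super} and \eqref{eqn:RR},
\[
r(D)+c\leq r(D+ch)=\deg(D)+2c-g.
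\]
Since $\deg(D)=2p+s$, this says that $r(D)\leq\max\{\deg(D)-g,\ p\}$.
Conversely, $r(D)\geq\deg(D)-g$ by \eqref{eqn:RR}, and $r(D)=r(F+ph)\geq p$ by
\eqref{eqn:super}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}
It remains to lift divisors and to assemble the implications.

\begin{Proposition}
\label{prop:lift}
If $g\geq2$, then a realization satisfying \textup{(H)} satisfies
\textup{(C')}.
\end{Proposition}

\begin{proof}
The pencil $|H|$ defines a double cover $X_{\Kbar}\to\PP^1_{\Kbar}$. Taking a
ramification point $P_0$, we may assume that $H=2P_0$. Put $v_0=\tau(P_0)$ and
$h=2[v_0]$, so that $h$ has rank at least $1$ on $\Gamma^\omega$. Choose a
set-theoretic section $\sigma\colon\Gamma_\QQ\to X(\Kbar)$ of $\tau$ with
$\sigma(v_0)=P_0$. Given $D\in\Div(\Gamma_\QQ)$, it suffices to find $E\sim D$
in $\Div(\Gamma_\QQ)$ with $r_X(\sigma_*E)=r_{(\Gamma,\omega)}(E)$. Since
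$\tau_*$ preserves effectivity and linear equivalence, for all $E$ and $j$ we
have
\begin{equation}
\label{eqn:push}
|\sigma_*E-jH|\neq\emptyset\ \Longrightarrow\ r_{(\Gamma,\omega)}(E-jh)\geq0.
\end{equation}

If $r_{(\Gamma,\omega)}(D)=-1$, take $E=D$ and apply \eqref{eqn:push} with
$j=0$.

Otherwise, let $p=p_h(D)$, computed on $\Gamma^\omega$. By
Lemma~\ref{lem:round}, $D$ is equivalent on $\Gamma$ to $E=ph+F$ with
$F\in\Div(\Gamma_\QQ)$ effective. Then $\sigma_*E=pH+\sigma_*F$, so
$p_H(\sigma_*E)\geq p$, and equality holds by \eqref{eqn:push}. Applying
Theorem~\ref{thm:rank} to $X_{\Kbar}$ and to $\Gamma^\omega$, both of genus
$g$, we obtain
\[
r_X(\sigma_*E)=\max\{p,\ \deg(E)-g\}=r_{(\Gamma,\omega)}(E).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:model}\,(1) and Proposition~\ref{prop:lift} show that (i)
implies (iii). Lemma~\ref{lem:move} shows that (iii) implies (ii). Assume (ii).
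By Proposition~\ref{prop:structure} and \S\ref{subsec:leaves}, some divisor $D$
of degree $2$ supported on $V(G)$ has $r_{(\Gamma,\omega)}(D)\geq1$. Its lift
under (C) shows that $X_{\Kbar}$ is hyperelliptic, and
Theorem~\ref{thm:model}\,(2) gives (i).
\end{proof}

\begin{Remark}
The weighted specialization lemma \cite{AC, AB}, which we have not needed,
states that $r_{(\Gamma,\omega)}(\tau_*(\widetilde D))\geq r_X(\widetilde D)$
for all $\widetilde D\in\Div(X_{\Kbar})$. It shows that (H) holds whenever
$X_{\Kbar}$ is hyperelliptic. So Proposition~\ref{prop:lift} and
Lemma~\ref{lem:move} also give the supplement, noted in \cite{KY}, that every
realization with hyperelliptic generic fiber satisfies (C) and (C').
\end{Remark}

\end{document}
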